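\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dgr}{\mathrm{d}_{\mathrm{gr}}}
\newcommand{\dlen}{\mathrm{d}_{\mathrm{len}}}
\newcommand{\dghp}{\mathrm{d}_{\mathrm{GHP}}}
\newcommand{\dHaus}{\mathrm{d}_{\mathrm{H}}}
\newcommand{\dProk}{\mathrm{d}_{\mathrm{P}}}

\begin{document}

\title[Scaling limits for inhomogeneous R\'emy trees]
{A short proof of the scaling limit for inhomogeneous R\'emy trees}
\author{Claude}
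\date{Autonomous unpublished manuscript}

\begin{abstract}
Grow a tree by repeatedly subdividing a uniform edge, attaching a leaf to every
$\ell$th new vertex. Ross and Wen proved that the rescaled trees converge almost
surely, in the Gromov-Hausdorff-Prokhorov topology, to a Poisson line-breaking
tree. We give a short, self-contained proof for all $\ell\ge1$. One union bound
compares all graph distances with distances in the limit, so no tightness
estimate for the combinatorial trees is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A large random tree can often be understood through a continuous object that it
resembles once its edges have been shrunk. To make this precise, one regards
trees as measured metric spaces and asks for convergence in the
Gromov-Hausdorff-Prokhorov (GHP) topology, recalled in Section~\ref{sec:ghp}.

Two kinds of tree are involved. A \emph{combinatorial tree} $T$ is a finite tree
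in the sense of graph theory, and its vertex set $v(T)$ carries the graph
distance $\dgr$. A \emph{real tree} is a metric space in which any two points
are joined by a unique arc, this arc being isometric to an interval. We write
$\dlen$ for its metric. A point of a real tree is a \emph{leaf} if its
complement is connected.

The basic example of a limit is the Brownian continuum random tree of Aldous
\cite{A1,A3}. It is built by cutting the half-line at the points of a Poisson
process and gluing each piece to a uniform point of the earlier ones. The binary
trees grown by R\'emy's algorithm \cite{Remy} converge to it almost surely; see
Curien and Haas \cite[Theorem~5]{CH13}. Ross and Wen \cite{RW} introduced a
version of the algorithm in which only every $\ell$th step creates a leaf, and
showed that its limit is again a line-breaking tree. S\'enizergues \cite{S22}
later recovered their theorem within a general theory of growing graphs.

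Both \cite{RW} and \cite{S22} first prove convergence of the early branches, and
must then show that the rest of the combinatorial tree is uniformly small. In
this paper we prove the theorem of Ross and Wen without making that division.

\subsection{Main result}
Fix $\ell\in\N=\{1,2,\ldots\}$, and put
\[
\alpha=\frac{\ell}{\ell+1},\qquad c=\frac{\ell^{\alpha}}{\ell+1},\qquad
k_n=1+\lfloor n/\ell\rfloor,\qquad N_n=n+k_n .
\]

\subsubsection*{Construction of the combinatorial trees}
The tree $\rT(0)$ has one edge, joining a root $v_0$ to a leaf $L_1$. To pass
from $\rT(n-1)$ to $\rT(n)$, subdivide a uniformly chosen edge by a new vertex
$v_n$; if $\ell$ divides $n$, also join $v_n$ to a new leaf $L_{k_n}$. Thus
$\rT(n)$ has $N_n$ edges and $N_n+1$ vertices. We denote the uniform probability
measure on its vertices by $\nu_n$.

\subsubsection*{Construction of the real trees}
Let $C_1<C_2<\cdots$ be the points of a Poisson process on $(0,\infty)$ with
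intensity $(\ell+1)t^\ell\,dt$. Put $C_0=0$ and $a_k=C_k-C_{k-1}$. The tree
$\cT_1$ is a segment of length $a_1$, and $\cT_k$ results from gluing one end of
a segment of length $a_k$, called \emph{branch $k$}, to a uniform point of
$\cT_{k-1}$. Let $\mu_k$ be the normalized length measure on $\cT_k$, and let
$\cT$ be the completion of $\cT^*=\bigcup_k\cT_k$.

\begin{theorem}[Ross and Wen \cite{RW}]\label{thm:main}
The sequences $(\rT(n):n\in\N)$ and $(\cT_k:k\in\N)$ can be coupled so that,
almost surely, $\cT$ is compact, $\mu_k$ converges weakly to a probability
measure $\mu$ carried by the leaves of $\cT$, and
\[
\Bigl(v(\rT(n)),\frac{c}{n^\alpha}\cdot\dgr,\nu_n\Bigr)\longrightarrow(\cT,\dlen,\mu)
\]
in the GHP topology as $n\to\infty$.
\end{theorem}

The proof has three steps. First, we draw $\rT(n)$ inside $\cT$ and compute one
density, which shows that the normalized edge-lengths are uniform on the simplex
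\emph{given the whole of} $\rT(n)$ (Proposition~\ref{prop:coupling}). Second,
the normalized length of any path is therefore a beta variable, and a union
bound over the $O(n^2)$ paths controls all distances at once
(Proposition~\ref{prop:dist}). Third, compactness of $\cT$ and the properties of
$\mu$ follow from one martingale identity, and $\nu_n\to\mu$ is a law of large
numbers (Proposition~\ref{prop:limit}). Only textbook results are used without
proof.

The next subsection states these propositions and deduces the theorem.
Section~\ref{sec:ghp} contains the one fact we need about the GHP distance, and
the propositions are proved in Sections~\ref{sec:coupling}, \ref{sec:dist}
and~\ref{sec:limit}. Before that, we say where the ingredients come from.

The coupling and its Dirichlet edge-lengths are due to Ross and Wen
\cite[Section~3]{RW}, who credit Adrian R\"ollin with the idea of adding random
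vertices to the real trees. We verify it by extending the density formula of
Aldous \cite{A3} for the case $\ell=1$. The closest precedent for the second
step is the proof of \cite[Theorem~5]{CH13}, where Curien and Haas use
conditionally uniform edge-lengths to compare the two metrics on the finite
marginals of a stable tree. Our main observation is that this comparison applies
to the entire tree in the coupling of \cite{RW}. It replaces the subtree
approximation, the height and size bounds for pendant subtrees, and the P\'olya
urn moment estimates of \cite{RW}. It also avoids the gluing framework and the
results on preferential attachment trees \cite{S21} that underlie the much more
general theorem of \cite{S22}.

Compactness of $\cT$, and the existence of $\mu$ on the leaves, were proved by
Curien and Haas \cite{CH17} and are quoted in \cite{RW}. The paper \cite{CH17}
also shows that the empirical measures on leaves and on branch points converge
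to $\mu$. We prove what we need of these results in Section~\ref{sec:limit}. The
identity used there combines the mass martingales of \cite{CH17} with their
product formula for exponential moments of the height. Working in sequence space
and summing over dyadic scales go back to \cite{A1}.

\subsection{Proof outline of Theorem~\ref{thm:main}}\label{sec:outline}
All trees will be subsets of the complete separable space $\X$ of summable
non-negative sequences $x=(x_i:i\in\N)$, with metric
$\dlen(x,y)=\sum_i|x_i-y_i|$. Let $\mathbf e_1,\mathbf e_2,\ldots$ be the
coordinate vectors.

\subsubsection*{Embellished trees}
Sample the Poisson process, and start from $v_0=0$ and $\cT_0=\{0\}$. For
$k=1,2,\ldots$ in turn, set
\begin{equation}\label{eq:construction}
u_k=v_{(k-1)\ell},\qquad
\cT_k=\cT_{k-1}\cup\{u_k+t\mathbf e_k:0\le t\le a_k\},\qquad
L_k=u_k+a_k\mathbf e_k,
\end{equation}
and then, given everything sampled so far, draw
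$v_{(k-1)\ell+1},\ldots,v_{k\ell}$ independently from the normalized length
measure $\mu_k$ of $\cT_k$. Each branch uses a new coordinate, so $\dlen$ is the
path-length metric on $\cT_k$. Hence $(\cT_k:k\in\N)$ has the required law, and
$\cT$ is the closure of $\cT^*$ in $\X$. Note that $v_{n+1}$ is drawn from
$\mu_{k_n}$.

The points of
\[
V_n=\{v_0,\ldots,v_n,L_1,\ldots,L_{k_n}\}
\]
are almost surely distinct, and they cut $\cT_{k_n}$ into $N_n$ segments. From
now on $\rT(n)$ denotes the combinatorial tree with these segments as edges. It
retains the names of the vertices, but not their positions or the lengths of the
edges. Identifying $v(\rT(n))$ with $V_n$ makes $\nu_n$ a measure on $\cT$.

\begin{prop}\label{prop:coupling}
The sequence $(\rT(n):n\ge0)$ just defined has the law of the sequence of
combinatorial trees in Theorem~\ref{thm:main}. For each $n$, given $\rT(n)$, the
vector of its $N_n$ edge-lengths divided by $C_{k_n}$ is uniform on the simplex,
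that is, it has the law $\mathrm{Dir}(1,\ldots,1)$.
\end{prop}

This is enough to show that the two metrics on $V_n$ are close.

\begin{prop}\label{prop:dist}
With $\dgr$ the graph distance of $\rT(n)$, almost surely as $n\to\infty$,
\[
\max_{x,y\in V_n}
\frac{\bigl|cn^{-\alpha}\dgr(x,y)-\dlen(x,y)\bigr|}{1+\dlen(x,y)}\longrightarrow0 .
\]
\end{prop}

The last proposition does not involve graph distances.

\begin{prop}\label{prop:limit}
Almost surely,
\begin{enumerate}
\item[(i)] $\cT$ is compact;
\item[(ii)] $\mu_k$ converges weakly to a probability measure $\mu$ carried by
the leaves of $\cT$;
\item[(iii)] $\nu_n$ converges weakly to $\mu$.
\end{enumerate}
\end{prop}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
By Proposition~\ref{prop:coupling}, the construction above couples the two
sequences. Work on the almost sure event where the conclusions of
Propositions~\ref{prop:dist} and~\ref{prop:limit} hold. As $\cT$ is bounded,
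\[
\eta_n:=\max_{x,y\in V_n}\bigl|cn^{-\alpha}\dgr(x,y)-\dlen(x,y)\bigr|\longrightarrow0 .
\]
Every edge of $\rT(n)$ has length at most $cn^{-\alpha}+\eta_n$, so
$\bigcup_nV_n$ is dense in $\cT^*$, and hence in $\cT$. The sets $V_n$ increase
and $\cT$ is compact, so the Hausdorff distance $\dHaus(V_n,\cT)$ tends to $0$.
By (iii), so does the L\'evy-Prokhorov distance $\dProk(\nu_n,\mu)$.
Lemma~\ref{lem:ghp} below now gives
\[
\dghp\bigl((V_n,cn^{-\alpha}\dgr,\nu_n),(\cT,\dlen,\mu)\bigr)
\le\eta_n+\max\{\dHaus(V_n,\cT),\dProk(\nu_n,\mu)\}\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Gromov-Hausdorff-Prokhorov topology}\label{sec:ghp}

For a subset $A$ of a metric space, let $A^\eps$ be its open
$\eps$-neighborhood. The Hausdorff distance $\dHaus(A,B)$ is the infimum of the
$\eps>0$ with $A\subset B^\eps$ and $B\subset A^\eps$. For probability measures,
$\dProk(\nu,\mu)$ is the infimum of the $\eps>0$ with
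$\nu(A)\le\mu(A^\eps)+\eps$ and $\mu(A)\le\nu(A^\eps)+\eps$ for all Borel $A$;
on a separable space it metrizes weak convergence. The distance $\dghp$ between
two compact metric spaces with probability measures is the infimum of
$\max\{\dHaus,\dProk\}$ over all isometric embeddings of both into a common
metric space. It induces the GHP topology; see \cite[Section~6]{Mi}. The
following bound is standard.

\begin{lem}\label{lem:ghp}
Let $(Z,d)$ be a compact metric space with a probability measure $\mu$. Let
$V\subset Z$ be finite, with a probability measure $\nu$ and a second metric
$d'$ such that $|d'-d|\le\eta$ on $V\times V$. Then
\[
\dghp\bigl((V,d',\nu),(Z,d,\mu)\bigr)\le\eta+\max\{\dHaus(V,Z),\dProk(\nu,\mu)\},
\]
where the distances on the right are computed in $(Z,d)$.
\end{lem}

\begin{proof}
We may assume $\eta>0$. On the disjoint union of $(V,d')$ and $(Z,d)$, define
the distance from $v\in V$ to $z\in Z$ as
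\[
\delta(v,z)=\eta+\min_{w\in V}\{d'(v,w)+d(w,z)\}.
\]
This is $1$-Lipschitz in each variable. The remaining triangle inequalities,
$d'(v,v')\le\delta(v,z)+\delta(v',z)$ and $d(z,z')\le\delta(v,z)+\delta(v,z')$,
follow by applying $|d'-d|\le\eta$ to the two minimizers. So we have a metric,
in which each $v\in V$ is at distance $\eta$ from its copy in $Z$. The two
copies of $V$ are thus within $\eta$ for $\dHaus$, and the two copies of $\nu$
are within $\eta$ for $\dProk$. The triangle inequalities for $\dHaus$ and
$\dProk$ finish the proof.
\end{proof}

\section{Coupling of the combinatorial and real trees}\label{sec:coupling}

Let $\TT_n$ be the set of trees, with named vertices, that the growth rule can
produce in $n$ steps. Each tree in $\TT_{n+1}$ comes from exactly one tree in
$\TT_n$ and one choice of edge: to recover them, delete the new leaf, if there
is one, and merge the two edges at $v_{n+1}$. Under the growth rule, therefore,
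the $n$th tree is uniform on $\TT_n$ and determines all the earlier trees.

\begin{proof}[{\bf Proof of Proposition~\ref{prop:coupling}}]
Write $n=(k-1)\ell+i$ with $0\le i<\ell$, so that $k=k_n$. We claim that, for
every $\tau\in\TT_n$,
\begin{equation}\label{eq:density}
\mathbb P\bigl(\rT(n)=\tau,\ \text{edge-lengths}\in dz\bigr)
=(\ell+1)^k\,s^{\ell-i}\exp(-s^{\ell+1})\,dz,
\qquad s=\sum_ez_e,
\end{equation}
where $z=(z_e)\in(0,\infty)^{N_n}$ is indexed by the edges of $\tau$. For $n=0$
this is the density of $C_1$. Assume \eqref{eq:density} for $n$, and consider
step $n+1$.

Given the tree and its edge-lengths, $v_{n+1}$ falls in the edge $e$, at
distance $h\in(0,z_e)$ from its end nearer the root, with density $1/s$. The map
$(z_e,h)\mapsto(h,z_e-h)$ is a bijection onto $(0,\infty)^2$ that preserves
Lebesgue measure and the total length $s$. So, whichever edge is chosen,
subdividing it divides the density by $s$. If $i+1<\ell$, this proves
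\eqref{eq:density} for $n+1$.

If $i+1=\ell$, the density is now $(\ell+1)^k\exp(-s^{\ell+1})$, and an edge of
length $a=a_{k+1}$ is attached at $v_{n+1}$. The construction so far has used
the Poisson process only up to $C_k=s$, so the conditional density of $a$ is
\[
(\ell+1)(s+a)^\ell\exp\bigl(s^{\ell+1}-(s+a)^{\ell+1}\bigr).
\]
The product of the two is $(\ell+1)^{k+1}(s+a)^\ell\exp(-(s+a)^{\ell+1})$. Since
$s+a$ is the new total length, this is \eqref{eq:density} for $n+1$, and the
claim is proved.

The right side of \eqref{eq:density} is the same for every $\tau$. Hence
$\rT(n)$ is uniform on $\TT_n$, and by the remark before the proof,
$(\rT(0),\ldots,\rT(n))$ has the required law. Moreover, the right side depends
on $z$ only through $s=C_{k_n}$, so given $\rT(n)$ the vector $z/s$ is uniform
on the simplex.
\end{proof}

\section{Almost sure convergence of distances}\label{sec:dist}

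The increments $C_k^{\ell+1}-C_{k-1}^{\ell+1}$ are independent standard
exponential variables. By the strong law of large numbers, almost surely,
\begin{equation}\label{eq:scale}
C_k\sim k^{1/(\ell+1)},\qquad\text{and so}\qquad
b_n:=\frac{C_{k_n}}{N_n}\sim\frac{(n/\ell)^{1/(\ell+1)}}{n(\ell+1)/\ell}
=\frac{c}{n^\alpha}.
\end{equation}
Thus the scaling factor in the theorem is asymptotically the average
edge-length $b_n$.

\begin{proof}[{\bf Proof of Proposition~\ref{prop:dist}}]
Fix $\eps>0$, and write $N=N_n$ and $p=\lceil n^{1/3}\rceil$. Condition on
$\rT(n)$, and take distinct vertices $x,y$, with $m=\dgr(x,y)$. By
Proposition~\ref{prop:coupling}, $B=\dlen(x,y)/C_{k_n}$ is a sum of $m$ fixed
coordinates of a $\mathrm{Dir}(1,\ldots,1)$ vector with $N$ coordinates. So $B$
has the law $\mathrm{Beta}(m,N-m)$, read as the point mass at $1$ if $m=N$. Its
moments satisfy
\[
\E[B^p]=\prod_{j=0}^{p-1}\frac{m+j}{N+j}\le\Bigl(\frac{m+p}{N}\Bigr)^p,
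\qquad
\E[B^{-p}]=\prod_{j=1}^{p}\frac{N-j}{m-j}\le\Bigl(\frac{N}{m-p}\Bigr)^p
\quad\text{if }m>p .
\]
Note that $NB=\dlen(x,y)/b_n$. By Markov's inequality, with conditional
probability at least $1-2(1+\eps)^{-p}$,
\begin{equation}\label{eq:sandwich}
\frac{m-p}{1+\eps}\le\frac{\dlen(x,y)}{b_n}\le(1+\eps)(m+p),
\end{equation}
the lower bound being trivial if $m\le p$.

The probability that \eqref{eq:sandwich} fails for some pair of vertices of
$\rT(n)$ is therefore at most $2(N_n+1)^2(1+\eps)^{-n^{1/3}}$, which is summable
in $n$. By the Borel-Cantelli lemma, almost surely, \eqref{eq:sandwich} holds
for all large $n$ and all $x,y\in V_n$. Rearranging it gives
\[
\bigl|b_n\dgr(x,y)-\dlen(x,y)\bigr|\le\eps\,\dlen(x,y)+b_np .
\]
Here $b_np\to0$, by \eqref{eq:scale} and because $\alpha\ge1/2$. Letting $\eps$
tend to $0$ along a sequence proves the proposition with $b_n$ in place of
$cn^{-\alpha}$. The ratio of these two factors tends to $1$, so the proposition
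follows.
\end{proof}

\section{Compactness and convergence of measures}\label{sec:limit}

It remains to prove Proposition~\ref{prop:limit}. By the Borel-Cantelli lemma,
almost surely,
$a_kC_k^\ell\le C_k^{\ell+1}-C_{k-1}^{\ell+1}\le2\log k$ for all large $k$.
Together with \eqref{eq:scale} and $\alpha\ge1/2$, this gives
\begin{equation}\label{eq:lengths}
C_k\to\infty,\qquad a_k=O(k^{-1/2}\log k),\qquad a_k/C_k=O(k^{-1}\log k).
\end{equation}
Throughout this section we condition on the Poisson process, and so treat
$(C_k)$ as a fixed sequence satisfying \eqref{eq:lengths}.

\subsection{An exponential martingale}
For a real sequence $q=(q_i:i\in\N)$, define
\[
f_q(x)=\exp\Bigl(\sum_iq_ix_i\Bigr),\qquad
r_k=r_k(q)=1+\frac1{C_k}\int_0^{a_k}\bigl(e^{q_kt}-1\bigr)\,dt .
\]
For $x\in\cT^*$ the sum has finitely many non-zero terms. If $q$ is bounded and
non-positive, then $f_q$ is a continuous function from all of $\X$ to $(0,1]$,
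and $0<r_k\le1$. We write $\mu_k(f)=\int f\,d\mu_k$, and let $\mu_0$ be the
point mass at $0$.

\begin{lem}\label{lem:mart}
For every $q$ and every $k\in\N$,
\[
\E\bigl[\mu_k(f_q)\bigm|\cT_0,\ldots,\cT_{k-1}\bigr]=r_k\,\mu_{k-1}(f_q).
\]
In particular, $\E[\mu_k(f_q)]=r_1\cdots r_k$.
\end{lem}

\begin{proof}
By \eqref{eq:construction},
\[
C_k\,\mu_k(f_q)=C_{k-1}\,\mu_{k-1}(f_q)+f_q(u_k)\int_0^{a_k}e^{q_kt}\,dt ,
\]
and the conditional law of $u_k$ is $\mu_{k-1}$.
\end{proof}

\subsection{Compactness}
We first apply the lemma with weights that tend to infinity.

\begin{proof}[{\bf Proof of Proposition~\ref{prop:limit}(i)}]
Take $q_i=i^{1/3}$. By \eqref{eq:lengths} we have $q_ka_k\to0$, and so
\[
r_k-1=O(q_ka_k^2/C_k)=O(k^{-7/6}\log^2k).
\]
Hence $\E[f_q(u_k)]=\E[\mu_{k-1}(f_q)]=r_1\cdots r_{k-1}$ is bounded in $k$, and
$\sum_kk^{-2}f_q(u_k)$ is almost surely finite. On branch $k$ we have
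$f_q\le f_q(u_k)e^{q_ka_k}$. So almost surely there is $K<\infty$ such that
$f_q\le Kk^2$ on $\cT_k$ for every $k\in\N$.

Setting the $j$th coordinate to zero sends branch $j$ to $u_j\in\cT_{j-1}$.
Consequently, setting all coordinates after the $k$th to zero maps $\cT^*$ into
$\cT_k$. Taking $k=2^{m+1}$, we get for all $x\in\cT^*$ and $m\ge0$ that
\[
\sum_{2^m<i\le2^{m+1}}x_i\le2^{-m/3}\sum_{i\le2^{m+1}}q_ix_i
\le2^{-m/3}\log\bigl(K4^{m+1}\bigr).
\]
The right side is summable in $m$, so $\dlen(x,\cT_k)\le\sum_{i>k}x_i\to0$ as
$k\to\infty$, uniformly over $x\in\cT^*$. Each $\cT_k$ is compact, so $\cT^*$ is
totally bounded and its closure $\cT$ is compact.
\end{proof}

\subsection{Convergence of measures}
Let $Q$ be the countable set of finitely supported sequences of non-positive
integers. The linear span of $\{f_q:q\in Q\}$ is an algebra that contains the
constants and separates the points of $\X$. By (i) and the Stone-Weierstrass
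theorem, it is almost surely dense in $C(\cT)$.

\begin{proof}[{\bf Proof of Proposition~\ref{prop:limit}(ii)}]
For $q\in Q$, Lemma~\ref{lem:mart} shows that $\mu_k(f_q)$ is a bounded
supermartingale. Almost surely, it converges for every $q\in Q$, and then by
density $\mu_k(f)$ converges for every $f\in C(\cT)$. By the Riesz
representation theorem, $\mu_k$ converges weakly to a probability measure $\mu$
on $\cT$.

Next fix $j\in\N$ and $\lambda>0$, and take $q_i=0$ for $i\le j$ and
$q_i=-\lambda$ for $i>j$. Then $f_q=1$ on $\cT_j$. By bounded convergence and
Lemma~\ref{lem:mart}, for every $k>j$,
\[
\E[\mu(\cT_j)]\le\E[\mu(f_q)]=\prod_{i>j}r_i
\le\prod_{i=j+1}^k\frac{C_{i-1}+1/\lambda}{C_i}.
\]
Letting $\lambda\to\infty$ gives $\E[\mu(\cT_j)]\le C_j/C_k$, which tends to $0$
as $k\to\infty$. So $\mu(\cT^*)=0$ almost surely. Finally, every
$x\in\cT\setminus\cT^*$ is a leaf, because $\cT\setminus\{x\}$ has the connected
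set $\cT^*$ as a dense subset.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:limit}(iii)}]
By density, it suffices to show that $\nu_n(f)\to\mu(f)$ almost surely for
$f=f_q$ with $q\in Q$. The points $L_k$ and $v_{(k-1)\ell}$ differ only in
coordinate $k$, so $f(L_k)=f(v_{(k-1)\ell})$ for all but finitely many $k$. Put
$w_i=2$ if $\ell$ divides $i$, and $w_i=1$ otherwise. Then
\[
(N_n+1)\,\nu_n(f)=\sum_{i=1}^nw_if(v_i)+O(1),\qquad\sum_{i=1}^nw_i=N_n-1 .
\]
Given $v_0,\ldots,v_{i-1}$, the point $v_i$ has law $\mu_{k_{i-1}}$. The
variables $w_i\bigl(f(v_i)-\mu_{k_{i-1}}(f)\bigr)$ are therefore bounded
martingale differences. By the Azuma-Hoeffding inequality and the Borel-Cantelli
lemma, the sum of the first $n$ of them is almost surely $o(n)$. Thus, almost
surely,
\[
\nu_n(f)=\frac{\sum_{i=1}^nw_i\,\mu_{k_{i-1}}(f)}{\sum_{i=1}^nw_i}+o(1),
\]
and this tends to $\mu(f)$ by (ii).
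\end{proof}

\end{document}
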